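\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{quest}[prop]{Question}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\oCP}{\overline{\mathbb{C}\mathrm{P}}{}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\tb}{\mathtt{tb}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Contact hypersurfaces and co-fillability]{Contact hypersurfaces
in rational surfaces and co-fillability}
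\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit a contact $3$-manifold that is a hypersurface of contact type in
a rational surface, and a non-separating one in another closed symplectic
$4$-manifold. This answers a question of Albers, Bramham and Wendl. The
rational surface is a tenfold blow-up of the projective plane, and ten is
the least possible number. We also answer in the negative Wendl's question
whether every contact $3$-manifold that is not co-fillable admits a symplectic
cobordism to the standard $3$-sphere.
\end{abstract}

\maketitle

\section{Introduction}
McDuff~\cite{mcdu91} discovered that the convex boundary of a compact,
connected symplectic $4$-manifold can be disconnected. A contact manifold
that occurs as one of several components of such a boundary is called
\emph{co-fillable}. She also proved that the standard contact $3$-sphere
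$(S^3,\xist)$ is not co-fillable. Etnyre observed that a co-fillable
manifold can always be realised as a non-separating hypersurface of contact
type in a closed symplectic $4$-manifold, see~\cite{abw10}.

A closed, connected symplectic $4$-manifold is \emph{rational or ruled} if it
contains a symplectically embedded $2$-sphere of non-negative
self-intersection. By~\cite{mcdu90}, it is then a blow-up of $\CP^2$ or of an
$S^2$-bundle over a surface. Albers, Bramham and Wendl~\cite{abw10} showed
that every hypersurface of contact type in such a manifold separates. They
also showed that a contact manifold which embeds in $\R^4$ as a hypersurface
of contact type separates in \emph{every} closed symplectic $4$-manifold.
This led them to suspect that the answer to the following question
\cite[Question~2]{abw10} might be negative.

\begin{quest}[Albers--Bramham--Wendl]
\label{quest:ABW}
Can a contact $3$-manifold have a contact type embedding into a rational or
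ruled symplectic $4$-manifold, and also a non-separating contact type
embedding into some other closed symplectic $4$-manifold?
\end{quest}

Our main result says that the answer is positive. With the exception of a
single diffeomorphism type, it also determines in which rational or ruled
manifolds this can happen. Recall that $c_1^2=2\chi+3\sigma$ depends only
on the oriented manifold.

\begin{thm}
\label{thm:main}
{\rm (a)} Let $(M,\xi)$ be a hypersurface of contact type in a rational or
ruled symplectic $4$-manifold with $c_1^2\geq 0$. Then every contact type
embedding of $(M,\xi)$ into a closed symplectic $4$-manifold is separating,
and $(M,\xi)$ is not co-fillable.

{\rm (b)} Let $X$ be the oriented manifold underlying a rational or ruled
symplectic $4$-manifold with $c_1^2<0$, other than
$(T^2\times S^2)\#\oCP^2$. Then $X$ carries a rational or ruled symplectic
form with a hypersurface of contact type $(M,\xi)$ that is co-fillable. In
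particular, $(M,\xi)$ has a non-separating contact type embedding into
another closed symplectic $4$-manifold.
\end{thm}

Thus, examples for Question~\ref{quest:ABW} exist in $\CP^2\# k\oCP^2$
precisely for $k\geq 10$. The one we construct is the unit tangent bundle
of the hyperbolic $(2,3,7)$-orbifold, that is, the Brieskorn homology sphere
$\Sigma(2,3,7)$, see~\cite{miln75}. We do not know what happens in
$(T^2\times S^2)\#\oCP^2$.

Co-fillability passes from the concave to the convex end of a symplectic
cobordism. So a contact manifold with a cobordism to $(S^3,\xist)$ is not
co-fillable. Wendl has asked about the converse \cite[Question~2]{wend13}.

\begin{quest}[Wendl]
\label{quest:Wendl}
Does every contact $3$-manifold that is not co-fillable admit a connected
strong symplectic cobordism to $(S^3,\xist)$?
\end{quest}

He constructed such cobordisms for all planar contact manifolds and, under an
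additional hypothesis, for the partially planar ones. As a test case not
covered by his construction he proposed the partially planar manifold
\begin{equation}
\label{eqn:Q}
(Q,\xi_Q):=\bigl(T^3,\ker(\cos 2\pi\eta\,\rmd q_1+\sin 2\pi\eta\,\rmd q_2)
\bigr)/\Z_2,
\end{equation}
where $T^3=(\R/\Z)^3$, and $\Z_2$ acts by
$(\eta,q_1,q_2)\mapsto(\eta+1/2,-q_1,-q_2)$. This is indeed a counterexample,
so the additional hypothesis cannot be dropped.

\begin{thm}
\label{thm:Q}
The contact manifold $(Q,\xi_Q)$ is not co-fillable, and there is no connected
strong symplectic cobordism from $(Q,\xi_Q)$ to $(S^3,\xist)$.
\end{thm}

In Section~\ref{section:size} we show that the answer to
Question~\ref{quest:Wendl} stays negative when $(S^3,\xist)$ is replaced by
any contact manifold whose fillings have bounded~$b^+$.

Several ingredients of the proofs come from earlier work. The co-fillings
are those of McDuff~\cite{mcdu91}, in the homogeneous form given to them by
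Geiges~\cite{geig95} and Mitsumatsu~\cite{mits95}. Kasuya and
Oba~\cite{kaob26} have recently applied such co-fillings to produce infinitely
many fillings for certain links of surface singularities. The complex surfaces
in the proof of Theorem~\ref{thm:main}(b) are compactifications of
singularities with $\C^*$-action, as studied by Pinkham~\cite{pink77}. The
last step in the proof of part~(a) is the argument for uniruled caps due to
Li, Mak and Yasui~\cite{lmy17}. Obstructions to co-fillability from Floer
theory can be found in~\cite{bein26}.

The obstruction in Theorem~\ref{thm:Q} is a configuration of classes of
square~$-2$, of the kind used by Ghiggini, Golla and
Plamenevskaya~\cite{ggp20} to rule out planar open books, following
Etnyre~\cite{etny04}. If one does not insist on a partially planar example,
a negative answer to Question~\ref{quest:Wendl} can also be deduced from Ohta
and Ono's classification~\cite{ohon05} of the fillings of the Poincar\'e
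sphere.

\section{Idea of the proofs}
\label{section:idea}
Cutting a closed symplectic $4$-manifold along a non-separating hypersurface
$M$ of contact type gives a cobordism from $M$ to itself. In
Section~\ref{section:class} we observe that this cobordism has $b^+\geq 1$.
By stacking copies of it on a filling, one obtains fillings with arbitrarily
large~$b^+$. For a fillable contact manifold, a bound on $b^+$ therefore
rules out both non-separating embeddings and co-fillability.

A hypersurface of contact type splits a rational or ruled manifold into a
filling and a cap, and the cap carries a cohomology class of positive square.
If $c_1^2\geq 0$, the first Chern class lies in the closed forward light
cone, so it pairs positively with this class. That inequality survives when
the filling is exchanged for any other, and a theorem of Taubes then forces
$b^+=0$ for all fillings.

For $c_1^2<0$ we start from the projectivised tangent bundle
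$\PP(TS\oplus\calO)$ of a hyperbolic surface~$S$, which contains the unit
tangent bundle as a co-fillable hypersurface. In
Section~\ref{section:examples} we divide by a finite group of isometries and
resolve the singularities. When the quotient of $S$ is the
$(2,3,7)$-orbifold, this produces $\CP^2\# 13\oCP^2$. Three curves can
then be blown down without touching the hypersurface. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{section:proof}.

The manifold $(Q,\xi_Q)$ sits in $\CP^2\# 5\oCP^2$, so
Theorem~\ref{thm:main}(a) applies to it. In Section~\ref{section:Q} we
show that the homology of the filling cut out by this embedding
does not fit into that of a blown-up ball.

\section{The relative class of a symplectic cobordism}
\label{section:class}
Contact manifolds and hypersurfaces are closed and connected unless we say
otherwise, and closed $4$-manifolds are connected. A contact structure
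$\xi=\ker\alpha$ is cooriented, and the manifold is oriented by
$\alpha\wedge\rmd\alpha$.

A hypersurface $M$ in a symplectic $4$-manifold is of \emph{contact type} if
near $M$ the symplectic form $\omega$ has a primitive $\lambda$ that restricts
to a contact form on~$M$. The Liouville vector field dual to $\lambda$ is then
transverse to~$M$. A boundary component of contact type is \emph{convex} or
\emph{concave} if this vector field points outwards or inwards, respectively.

\begin{defn}
A \emph{cobordism} from $(M_-,\xi_-)$ to $(M_+,\xi_+)$ is a compact, connected
symplectic $4$-manifold with concave boundary $(M_-,\xi_-)$ and convex
boundary $(M_+,\xi_+)$. It is a \emph{filling} if $M_-=\emptyset$, and a
\emph{cap} if $M_+=\emptyset$.
\end{defn}

Suppose that $(M,\xi)$ is the convex boundary of $(W,\omega_W)$, with induced
contact form~$f\alpha$, and the concave boundary of $(V,\omega_V)$, with
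induced contact form~$\alpha$. For $\varepsilon>0$ with $\varepsilon f<1$ we
write $W\cup_{\varepsilon}V$ for the symplectic manifold obtained by joining
$(W,\varepsilon\omega_W)$ to $(V,\omega_V)$ with the piece
$\{\varepsilon f\leq s\leq 1\}$ of the symplectisation
$(\R^+\times M,\rmd(s\alpha))$.

For a compact, oriented $4$-manifold $V$ we denote by $b^+(V)$ the maximal
dimension of a subspace of $H^2_c(\Int V;\R)\cong H_2(V;\R)$ on which the
intersection form is positive definite. Compactly supported classes can be
extended by zero. Hence, if $V_1,\ldots,V_N\subset V$ are submanifolds of
codimension zero with disjoint interiors, then
\begin{equation}
\label{eqn:super}
b^+(V)\geq b^+(V_1)+\cdots+b^+(V_N).
\end{equation}

Let $(V,\omega)$ be a cobordism, $\lambda$ the given primitive
near~$\partial V$, and $\alpha_{\pm}$ its restriction to~$M_{\pm}$. Choose a
function $\rho$ supported in the domain of $\lambda$ and equal to $1$
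near~$\partial V$. The \emph{relative class} of $V$ is
\[ u_V:=[\omega-\rmd(\rho\lambda)]\in H^2_c(\Int V;\R).\]

\begin{lem}
\label{lem:square}
The relative class satisfies
\[ u_V^2=\int_V\omega^2-\int_{M_+}\alpha_+\wedge\rmd\alpha_+
+\int_{M_-}\alpha_-\wedge\rmd\alpha_-.\]
In particular, $u_V^2>0$ if $V$ is a cap.
\end{lem}

\begin{proof}
Apply Stokes's theorem to
\[ \bigl(\omega-\rmd(\rho\lambda)\bigr)^2=
\omega^2-\rmd\bigl(\rho\lambda\wedge(2\omega-\rmd(\rho\lambda))\bigr),\]
and use $\partial V=M_+-M_-$.
\end{proof}

\begin{lem}
\label{lem:nonsep}
Let $(M,\xi)$ be a non-separating hypersurface of contact type in a closed
symplectic $4$-manifold $(X,\omega)$.
\begin{itemize}
\item[(i)] There are connected finite covers of $X$ with arbitrarily
large~$b^+$.
\item[(ii)] If $(M,\xi)$ has a filling, then it has fillings with arbitrarily
large~$b^+$.
\end{itemize}
\end{lem}

\begin{proof}
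Cut $X$ along~$M$. The result is a cobordism $V$ from $(M,\xi)$ to itself
with $\alpha_+=\alpha_-$. Lemma~\ref{lem:square} gives
$u_V^2=\int_X\omega^2>0$, so $b^+(V)\geq 1$. The $N$-fold cyclic cover of $X$
dual to $M$ consists of $N$ copies of~$V$. Likewise, we may attach $N$ copies
of $V$ in succession to a given filling. In either case we have $b^+\geq N$
by~(\ref{eqn:super}).
\end{proof}

The next lemma is Etnyre's observation mentioned in the introduction.

\begin{lem}
\label{lem:etnyre}
A co-fillable contact manifold has a filling, and it has a non-separating
contact type embedding into a closed symplectic $4$-manifold.
\end{lem}

\begin{proof}
Let $W$ be connected with convex boundary $M\sqcup M'$, where $M'$ is
non-empty and possibly disconnected. Every contact $3$-manifold has a
cap~\cite{etho02}, and by capping the components of $M'$ we obtain a filling
of~$M$. Alternatively, join $M$ to a component of $M'$ by a symplectic
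$1$-handle~\cite{wein91}, and then cap all boundary components. Push $M$
slightly into $W$ along the Liouville flow. A loop that runs over the handle
and returns through $W$ crosses this copy of $M$ exactly once.
\end{proof}

\section{K\"ahler description of the examples}
\label{section:examples}
We write $\dc=\rmi(\overline{\partial}-\partial)$, so that
$\rmd\dc\varphi$ is a K\"ahler form for $\varphi$ strictly plurisubharmonic.

\subsection{The unit tangent bundle}
\label{subsection:unit}
Let $S$ be a closed Riemann surface with a conformal metric of
curvature~$-1$, and $M_S$ its unit tangent bundle. On $M_S$ we have the
canonical coframe $(a,b,\alpha)$, where $\alpha$ is the connection form of the
Levi-Civita connection. The structure equations read
\[ \rmd a=\alpha\wedge b,\qquad \rmd b=-\alpha\wedge a,\qquad
\rmd\alpha=a\wedge b.\]
The coframe is invariant under orientation-preserving isometries of~$S$.
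Any finite group $G$ of such isometries acts freely on~$M_S$, since an
orientation-preserving isometry that fixes a unit vector is the identity.

\begin{lem}[\cite{mcdu91,geig95,mits95}]
\label{lem:cofill}
Let $M$ be a quotient $M_S/G$ or a connected finite cover of~$M_S$. Then
$(M,\ker\alpha)$ is co-fillable.
\end{lem}

\begin{proof}
The coframe is defined on~$M$. With $\mu:=\alpha\wedge a\wedge b$ we have
\[ \alpha\wedge\rmd\alpha=\mu=-a\wedge\rmd a,\qquad
\alpha\wedge\rmd a=0=a\wedge\rmd\alpha.\]
The $1$-form $\lambda=(1+t)\alpha+(1-t)a$ on $[-1,1]\times M$ therefore
satisfies $(\rmd\lambda)^2=4\,\rmd t\wedge\mu$. It restricts to $2\alpha$ on
$\{1\}\times M$ and to $2a$ on $\{-1\}\times M$. Both are positive contact
forms for the boundary orientation, so both boundary components are convex.
\end{proof}

Let $\pi\co L\rightarrow S$ be a holomorphic line bundle with
$L^{\otimes m}\cong TS$ for some $m\geq 1$. Give it the induced hermitian
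metric, with fibrewise norm~$r$. The map $v\mapsto v^{\otimes m}$ makes
$M_L:=\{r=1\}$ a connected cover of~$M_S$. Since the Chern connection of $TS$
is the Levi-Civita connection, the restriction of $\dc\log r^2$ to $M_L$ is a
positive constant multiple of the lift of~$\alpha$. Away from the zero section
we have $\rmd\dc\log r^2=\pi^*\tau$, with $\tau$ a positive multiple of the
area form of~$S$.

\begin{lem}
\label{lem:bundle}
The $\CP^1$-bundle $\PP(L\oplus\calO)$ carries a K\"ahler form for which
$M_L$ is of contact type, with induced contact structure $\ker\alpha$. For
$L=TS$, the form and its primitive near $M_S$ are invariant under
orientation-preserving isometries of~$S$.
\end{lem}

\begin{proof}
On the complement of the sections at zero and infinity set $x=\log r^2$ and
$F(x)=x+\log(1+\rme^x)$. Since $F',F''>0$, the form
\[ \omega:=\rmd\dc F(x)=F''(x)\,\rmd x\wedge\dc x+F'(x)\,\pi^*\tau\]
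is K\"ahler. The two expressions
\[ \omega=\pi^*\tau+\rmd\dc\log(1+r^2)=2\pi^*\tau+\rmd\dc\log(1+r^{-2})\]
show that it extends as a K\"ahler form over both sections. Its primitive
$F'(x)\,\dc x$ restricts to a positive multiple of $\alpha$ on~$M_L$. The
invariance is clear from the formulae.
\end{proof}

\subsection{Local modifications}
We need to resolve singularities and to contract curves without changing the
K\"ahler form near the hypersurface. The following lemma is standard; we
include the argument for completeness.

\begin{lem}
\label{lem:local}
{\rm (i)} Let $Z$ be a compact complex surface with isolated cyclic quotient
singularities and an orbifold K\"ahler form~$\omega$. Then the minimal
resolution of $Z$ has a K\"ahler form that equals $\omega$ outside any given
neighbourhood of the singular points.

{\rm (ii)} Let $E$ be a smooth rational curve with $E^2=-1$ in a K\"ahler
surface $(X,\omega)$. Then the blow-down of $E$ has a K\"ahler form that
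equals $\omega$ outside any given neighbourhood of~$E$.
\end{lem}

\begin{proof}
(i) In a linear uniformising chart write $\omega=\rmd\dc\varphi$ with
$\varphi$ invariant. After subtracting the pluriharmonic part of its $2$-jet
and shrinking the chart, we may assume that $\varphi$ is positive except for
a non-degenerate zero at the origin. For small $c>0$ let $h$ be a convex,
non-decreasing function with $h=0$ near $0$ and $h'=1$ on $[c,\infty)$. The
form $\omega_0=\rmd\dc h(\varphi)$ is semipositive and equals $\omega$ on
$\{\varphi\geq c\}$. It vanishes near the origin, so it is smooth on the
resolution.

The resolution is locally the blow-up of an ideal $(f_1,\ldots,f_k)$ whose
zero set is the singular point. Let $x_1,\ldots,x_N$ be the coordinates of
a local embedding of~$Z$, and set
\[ \psi=\log\sum_i|f_i|^2+\sum_j|x_j|^2.\]
Then $\rmd\dc\psi$ extends over the exceptional curves as the restriction of
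a K\"ahler form on $\CP^{k-1}\times\C^N$. Let $\rho$ be a cut-off function
equal to $1$ near $\{\varphi\leq c\}$ and supported in $\{\varphi<2c\}$. For
small $\delta>0$, the form $\omega_0+\delta\,\rmd\dc(\rho\psi)$ is as
required.

(ii) Identify a small neighbourhood of $E$ with the blow-up $U$ of a ball in
$\C^2$ with coordinate~$z$. The form $\rmd\dc\log|z|^2$ extends smoothly
over~$E$, and a positive multiple of it is cohomologous to $\omega$ on~$U$.
Since $H^1(U,\calO)=0$, we have $\omega=\rmd\dc\varphi$ on $U\setminus E$,
where $\varphi=c\log|z|^2+g$ with $c>0$ and $g$ smooth on~$U$. In particular,
$\varphi\rightarrow-\infty$ as $z\rightarrow 0$. Replace $\varphi$ by a
regularised maximum of $\varphi$ and $|z|^2-K$, with $K$ large. This function
is smooth and strictly plurisubharmonic on the whole ball, and it equals
$\varphi$ outside a smaller one.
\end{proof}

\subsection{Quotients}
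Consider a closed, oriented hyperbolic $2$-orbifold of genus $g$ with cone
points of orders $n_1,\ldots,n_{\ell}$. It exists whenever
\[ \chi_{\mathrm{orb}}:=2-2g-\sum_i(1-1/n_i)<0.\]
By Selberg's lemma it can be written as $S/G$, with $S$ and $G$ as in
Section~\ref{subsection:unit}. Set
\[ Z:=\PP(TS\oplus\calO)/G.\]
The points with non-trivial stabiliser lie on the sections at zero and
infinity, over the cone points. Over a cone point of order~$n$, the
stabiliser is generated in suitable local coordinates by
\[ (z,w)\longmapsto(\zeta z,\zeta w)\qquad\text{and}\qquad
(z,w)\longmapsto(\zeta z,\zeta^{-1}w),\]
respectively, where $\zeta=\rme^{2\pi\rmi/n}$ and the section is $\{w=0\}$.
The first singularity is resolved by one rational curve of
square~$-n$, the second by a chain of $n-1$ rational curves of square~$-2$.
Write $X(g;n_1,\ldots,n_{\ell})$ for the minimal resolution of~$Z$.

\begin{prop}
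\label{prop:quotient}
The surface $X(g;n_1,\ldots,n_{\ell})$ is obtained from a $\CP^1$-bundle over
a curve of genus $g$ by $n_1+\cdots+n_{\ell}$ blow-ups. It has a K\"ahler
form for which $M_S/G$ is a co-fillable hypersurface of contact type.
\end{prop}

\begin{proof}
The projection to the curve $S/G$ has general fibre~$\CP^1$, so the surface is
an iterated blow-up of a $\CP^1$-bundle over that curve. The group $G$
fixes the classes of the fibre and of the zero section, which gives
$b_2(Z)=2$. Each cone point of order $n$ contributes $n$ exceptional curves to
the resolution. This determines the number of blow-ups. The second statement
follows from Lemmata~\ref{lem:cofill}, \ref{lem:bundle}
and~\ref{lem:local}(i).
\end{proof}

\begin{prop}
\label{prop:ten}
There is a rational K\"ahler surface diffeomorphic to $\CP^2\# 10\oCP^2$ that
contains a co-fillable hypersurface of contact type.
\end{prop}

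\begin{proof}
The surface $X(0;2,3,7)$ is rational with $b_2=14$. Let $B_2,B_3,B_7$ be the
exceptional curves over the singular points on the zero section, so that
$B_n^2=-n$. The proper transform $A$ of the image of the zero section is a
smooth rational curve. By the local model, it meets each $B_n$ transversely in
a single point.

The image of the zero section in $Z$ has rational self-intersection number
\[ \chi(S)/|G|=\chi_{\mathrm{orb}}=-1/42.\]
Its pull-back to the resolution is orthogonal to the~$B_n$, and hence equals
$A+\sum_nB_n/n$. It follows that
\[ A^2=-\frac{1}{42}-\Bigl(\frac{1}{2}+\frac{1}{3}+\frac{1}{7}\Bigr)=-1.\]

Now blow down~$A$. The images of $B_2$ and $B_3$ are smooth rational curves
of square $-1$ and~$-2$, meeting transversely in one point. Blow down the
first of these. The second then becomes a smooth rational curve of
square~$-1$, which we blow down as well. The result is a rational surface with
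$b_2=11$, and thus diffeomorphic to $\CP^2\# 10\oCP^2$. The three curves are
disjoint from $M_S/G$, so by Lemma~\ref{lem:local}(ii) the K\"ahler form need
not be changed near this hypersurface.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}
We use the following consequence of Seiberg--Witten theory~\cite{taub95}.

\begin{thm}[Taubes]
\label{thm:taubes}
A closed symplectic $4$-manifold $(X,\omega)$ with $b^+(X)>1$ satisfies
$c_1(X)\cdot[\omega]\leq 0$.
\end{thm}

\begin{prop}
\label{prop:definite}
Let $(M,\xi)$ be a hypersurface of contact type in a rational or ruled
manifold $(X,\omega)$ with $c_1^2\geq 0$. Then $(M,\xi)$ has a filling, and
all its fillings have $b^+=0$.
\end{prop}

\begin{proof}
Let $R\subset X$ be a symplectic sphere with $R^2\geq 0$. It lifts to every
connected finite cover of~$X$. By~\cite{mcdu90}, these covers, including $X$
itself, all have $b^+=1$. Lemma~\ref{lem:nonsep}(i) then shows that $M$
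separates $X$ into a filling $W$ and a cap~$C$. The relative classes of the
two pieces, extended by zero, satisfy
\[ [\omega]=u_W+u_C,\qquad u_W\cdot u_C=0.\]

The intersection form on $H^2(X;\R)$ is Lorentzian. Consider the forward cone
\[ P:=\bigl\{v\in H^2(X;\R)\co v^2>0,\ v\cdot[\omega]>0\bigr\}.\]
Every class of non-negative square lies in $\overline{P}$ or
in~$-\overline{P}$. Two classes in $\overline{P}$ pair non-negatively, and a
non-zero class in $\overline{P}$ pairs positively with each class in~$P$.

The Poincar\'e dual of $R$ lies in~$\overline{P}$, and $c_1(R)=R^2+2>0$. With
$c_1^2\geq 0$ this implies $c_1\in\overline{P}\setminus\{0\}$. By
Lemma~\ref{lem:square} we have $u_C\cdot[\omega]=u_C^2>0$, that is,
$u_C\in P$. We conclude that
\begin{equation}
\label{eqn:uniruled}
c_1(C)\cdot u_C=c_1(X)\cdot u_C>0.
\end{equation}

In the language of~\cite{lmy17}, this says that $C$ is a uniruled cap, and we
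finish as in that paper. Given any filling $W'$ of $(M,\xi)$, form the closed
symplectic manifold $(X',\omega')=W'\cup_{\varepsilon}C$. The primitives near
$\partial W'$ and $\partial C$ extend over the neck between them, so
$[\omega']=u_C+\varepsilon u_{W'}$. Hence
\[ c_1(X')\cdot[\omega']=c_1(C)\cdot u_C+\varepsilon\, c_1(W')\cdot u_{W'}.\]
Neither pairing on the right depends on~$\varepsilon$. By
(\ref{eqn:uniruled}), the sum is positive for small~$\varepsilon$, and
Theorem~\ref{thm:taubes} gives $b^+(X')=1$. Since $b^+(C)\geq 1$, it follows
from (\ref{eqn:super}) that $b^+(W')=0$.
\end{proof}

Together with Lemma~\ref{lem:nonsep}(ii), this proposition excludes
non-separating embeddings of~$(M,\xi)$. By Lemma~\ref{lem:etnyre}, $(M,\xi)$
is not co-fillable. This proves part~(a) of Theorem~\ref{thm:main}.

For part~(b), recall that $\CP^2\# k\oCP^2$ has $c_1^2=9-k$, and that the
$k$-fold blow-up of an $S^2$-bundle over a surface of genus $g$ has
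$c_1^2=8(1-g)-k$. There are two such bundles for each~$g$, and they become
diffeomorphic after one blow-up. A small symplectic blow-up can always be
performed away from a given hypersurface and a given sphere. So it suffices to
find a co-fillable hypersurface in each of the following manifolds.
\begin{itemize}
\item[(i)] For $\CP^2\# 10\oCP^2$, use Proposition~\ref{prop:ten}.
\item[(ii)] For $(T^2\times S^2)\# 2\oCP^2$, use
Proposition~\ref{prop:quotient} with $X(1;2)$.
\item[(iii)] For the two $S^2$-bundles over a surface $S$ of genus $g\geq 2$,
use Lemmata~\ref{lem:cofill} and~\ref{lem:bundle}. The line bundle $L=TS$ has
even degree and gives the trivial bundle. A line bundle $L$ with
$L^{\otimes(2g-2)}\cong TS$ exists because the Jacobian of $S$ is divisible.
It has degree $-1$ and gives the non-trivial bundle.
\end{itemize}
All these K\"ahler surfaces contain smooth rational curves of non-negative
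square, so their symplectic forms are rational or ruled. The non-separating
embeddings come from Lemma~\ref{lem:etnyre}. This completes the proof of
Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:Q}}
\label{section:Q}
\subsection{An embedding of $Q$}
Give $\CP^1\times\CP^1$ the product of two round K\"ahler forms of area~$4$.
On $\C^*\times\C^*$ we have action-angle coordinates $p_j\in(-2,2)$ and
$q_j\in\R/\Z$, in which this form equals $\rmd(p_1\,\rmd q_1+p_2\,\rmd q_2)$.
The holomorphic isometry
\[ \iota(z,w)=(1/z,1/w)\]
acts by $(q,p)\mapsto(-q,-p)$. Its four fixed points $(\pm1,\pm1)$ lie on the
torus $\{p=0\}$. Writing $p=(\cos 2\pi\eta,\sin 2\pi\eta)$ on the
hypersurface $\{|p|=1\}$, we recognise its quotient by $\iota$ as the contact
manifold $(Q,\xi_Q)$ from~(\ref{eqn:Q}).

Let $X$ be the minimal resolution of $(\CP^1\times\CP^1)/\iota$, with a
K\"ahler form as in Lemma~\ref{lem:local}(i). The exceptional set consists of
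four disjoint spheres $E_1,\ldots,E_4$ of square~$-2$. The image of
$\{0\}\times\CP^1$ is a smooth rational curve of square zero. We have
$b_1(X)=0$ and $b_2(X)=6$, so $X$ is a rational surface with $c_1^2=4$. By
Theorem~\ref{thm:main}(a), the hypersurface $(Q,\xi_Q)$ is not co-fillable.
This was shown by a different argument in~\cite{wend13}.

\subsection{The homology of the filling}
Let $W\subset X$ be the filling bounded by~$Q$, that is, the resolution of
$\{|p|\leq 1\}/\iota$.

\begin{lem}
\label{lem:star}
We have $c_1(W)=0$, and there is a class $A\in H_2(W;\Z)$ with $A^2=-2$ and
$A\cdot E_i=1$ for $i=1,\ldots,4$.
\end{lem}

\begin{proof}
The holomorphic $2$-form $\rmd z\wedge\rmd w/(zw)$ is $\iota$-invariant and
has no zeros. The minimal resolution of $\C^2/\{\pm1\}$ is crepant, so this
form trivialises the canonical bundle of~$W$.

Let $N_i\supset E_i$ be the resolution of a small ball about the $i$th
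singular point. This is a disc bundle over $E_i$ with boundary
$\R\mathrm{P}^3$. Write $W_0$ for the closure of $W\setminus\bigcup N_i$. The
quotient of the torus $\{p=0\}$ meets $W_0$ in a sphere with four holes. Its
boundary circle in $\partial N_i$ lifts to a path between antipodal points
of~$S^3$, and hence generates $H_1(\partial N_i)=\Z_2$. Since $N_i$ is simply
connected, we can fill the holes with singular discs in the~$N_i$. Let $A$ be
the resulting homology class.

Intersection with $E_i$ identifies $H_2(N_i,\partial N_i)$ with~$\Z$, and the
boundary map to $H_1(\partial N_i)$ with reduction modulo~$2$. So
$A\cdot E_i$ is odd. By adding multiples of the $E_i$ to $A$ we can arrange
that $A\cdot E_i=1$ for all~$i$.

The class $2A+\sum E_i$ is now orthogonal to each~$E_i$. By the homology
sequence of the pair $(W,W_0)$, it comes from $H_2(W_0)$. But $W_0$ is doubly
covered by the complement of four balls in $T^2\times D^2$, so its
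intersection form vanishes. Thus
\[ 0=\Bigl(2A+\sum_iE_i\Bigr)^2=4A^2+16-8,\]
which gives $A^2=-2$.
\end{proof}

\subsection{The obstruction}
Suppose there were a cobordism $V$ from $(Q,\xi_Q)$ to $(S^3,\xist)$. Then
$W'=W\cup_{\varepsilon}V$ would be a filling of the standard sphere. By the
theorem of Gromov, Eliashberg and McDuff, see~\cite{elia90,mcdu90}, any such
filling is a symplectic blow-up of a manifold diffeomorphic to the $4$-ball.
So $H_2(W';\Z)$ has an orthogonal basis $e_1,\ldots,e_m$ with $e_j^2=-1$ and
$c_1(e_j)=1$. A class of square $-2$ on which $c_1$ vanishes is of the form
$e_j-e_k$ with $j\neq k$, and two such classes are orthogonal if and only if
they have no index in common.

By Lemma~\ref{lem:star}, the images of $A,E_1,\ldots,E_4$ in $H_2(W';\Z)$ are
of this form. Say $A=e_1-e_2$. Since $A\cdot E_i\neq 0$, each of the four
classes $E_i$ involves $e_1$ or~$e_2$. Two of them must then have an index in
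common, although they are orthogonal. This contradiction proves
Theorem~\ref{thm:Q}.

\section{On the size of the fillings}
\label{section:size}
All fillings of $(Q,\xi_Q)$ have $b^+=0$, just like those of $(S^3,\xist)$.
One might hope to repair Question~\ref{quest:Wendl} by choosing a
more accommodating target with this property. The next result shows that this
is impossible.

\begin{thm}
\label{thm:size}
For every $n\geq 1$ there is a Stein fillable contact homology $3$-sphere
$(M_n,\xi_n)$ that is not co-fillable, and for which the maximum of $b^+$
over all fillings equals~$n$. In particular, $(M_n,\xi_n)$ has no cobordism to
a contact manifold all of whose fillings have $b^+<n$.
\end{thm}

Recall that a compact symplectic manifold is a \emph{weak filling} of a
positive contact structure on its boundary if the symplectic form is positive
on the contact planes. We need the splitting theorem of Christian and
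Menke~\cite{chme18} for weak fillings, applied to the mixed torus in a surgery
on a stabilised knot. It is used only in this section.

\begin{thm}[Christian--Menke]
\label{thm:CM}
Let $(M',\xi')$ be obtained from $(M,\xi)$ by Legendrian surgery along a knot
that has been stabilised both positively and negatively. Then every minimal
weak filling of $(M',\xi')$ is obtained by attaching a round $1$-handle to a,
possibly disconnected, weak filling of $(M,\xi)\sqcup(S^3,\xist)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Start with a Legendrian right-handed $(2,7)$-torus knot in $(S^3,\xist)$ with
$\tb=5$. Stabilise it three times, using both signs, to obtain a knot with
$\tb=2$. Let $(M_n,\xi_n)$ be the result of Legendrian surgery along $n$
copies of this knot in disjoint Darboux balls. The smooth framings are~$+1$.
So $M_n$ is a homology sphere, and the trace of the surgery is a Stein filling
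with $b^+=n$.

We show by induction that every weak filling $W$ of $(M_n,\xi_n)$ has
$b^+(W)\leq n$. A connected weak filling with a boundary component
$(S^3,\xist)$ has no other boundary component and is a blown-up
ball~\cite{elia90,mcdu90,mcdu91}. This covers the case $n=0$. For $n\geq 1$
we may assume $W$ to be minimal, since blowing down does not change~$b^+$. By
Theorem~\ref{thm:CM} and the fact just quoted, $W$ is obtained by attaching
$S^1\times D^1\times D^2$ to $W'=W_1\sqcup W_2$, where $W_1$ is a weak filling
of $(M_{n-1},\xi_{n-1})$ and $W_2$ is a blown-up ball. Since
$H_2(W,W';\R)\cong\R$, the image of $H_2(W';\R)$ has codimension at most one
in $H_2(W;\R)$. Hence
\[ b^+(W)\leq b^+(W_1)+1\leq n.\]

Lemmata~\ref{lem:nonsep} and~\ref{lem:etnyre} now imply that $(M_n,\xi_n)$ is
not co-fillable. For the last statement, glue the Stein filling to the
cobordism and use~(\ref{eqn:super}).
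\end{proof}

\begin{rem}
Albers, Bramham and Wendl~\cite{abw10} also conjecture that every hypersurface
of contact type in a closed symplectic $4$-manifold has a filling, and they
ask whether a non-separating one can fail to be co-fillable. Our arguments do
not decide either problem.
\end{rem}

\end{document}
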